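\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dist}{\operatorname{dist}}
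\newcommand{\diam}{\operatorname{diam}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{On the Coherence of Networked Systems with Relative Measurements\\ and Local Controllers of Arbitrary Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how rigidly a network of $N$ noisy integrators can move when each agent measures only its differences from nearby agents. The known scaling laws for this coherence problem cover linear controllers with at most one internal state per agent, and it has been open whether more memory changes them. We settle this question. First, on every connected graph, we determine up to constant factors the best coherence of local controllers with bounded gain, allowing nonlinear, time-varying and heterogeneous controllers of any order. The answer depends only on the volume growth of the graph, and a linear disturbance-feedback controller with bounded control effort attains it. On a ring, the variance per agent drops from $N$ to $\log N$ for consensus, and from $N^3$ to $N^2$ for vehicle formations. Next, we show that the classical laws do hold for every fixed, spatially invariant, linear controller of finite order. Finally, for consensus on a ring, we show that the best spatially invariant linear controller with $q$ states per agent has variance $N^{\Theta(1/q)}\log N$, up to constant factors.
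\end{abstract}

\section{Introduction}\label{sec:intro}
The agents of a large formation often have no common reference frame. A vehicle senses its distance to the vehicles around it, and a clock learns its offset from adjacent clocks. Local feedback can keep these differences small while the network as a whole bends and stretches under random disturbances. The variance of an agent about the network average measures this loss of {\it coherence}. Bamieh, Jovanovi\'c, Mitra and Patterson \cite{bamieh2012} found how the variance scales on $d$-dimensional tori under static feedback. On a ring of $N$ agents, it grows as $N$ for consensus and as $N^3$ for vehicle formations. It stays bounded only if $d\ge3$ and $d\ge5$, respectively.

These laws were derived for memoryless controllers. Tegling, Mitra, Sandberg and Bamieh \cite{tegling2019} asked whether dynamic feedback does better, and showed that one internal state per agent does not. This leaves two questions. Does some controller of higher order improve the scaling? And what limit is imposed by locality and relative sensing themselves, whatever the form of the controller?

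In this paper, we answer both questions. Our starting point is the design of Ye, Zhu and Gupta \cite{ye2021} for learning decentralized LQR. There, each controller reconstructs past disturbances from the states and inputs of nearby subsystems, and feeds them back through internal states indexed by the sets of nodes that information reaches in $k$ steps. In \cite{ye2021}, the reconstruction is inexact because the model is unknown. Here, it is inexact because only differences of disturbances can be recovered. We show that this reconstruction error determines the best achievable coherence.

\subsection*{Related Work}
For static symmetric consensus on a general graph, the variance is proportional to the mean effective resistance, and on fractal graphs it is governed by the spectral dimension (e.g., \cite{barooah2006,patterson2014}). For a string anchored to a reference, non-symmetric and spatially varying static gains lower the growth to a smaller power of $N$ \cite{lin2012}. The closest work to ours is \cite{tegling2019}, whose controllers are linear, spatially invariant, independent of $N$ and locally of first order. The difficulty of treating relative feedback of unrestricted order is discussed in \cite{jensen2020}, where it is shown that requiring sparse closed-loop maps can cause an infinite performance gap. A convex description of controllers that use relative measurements is given in \cite{marshall2024}. Other impossibility results for platoons include \cite{pates2017} and \cite{farnam2020}; the latter allows nonlinear controllers with communication, and concerns worst-case disturbances. To our knowledge, matching bounds on the stochastic coherence measure were not known for controllers of unrestricted order, even on a ring.

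The information sets used in \cite{ye2021} come from the solution of decentralized LQR with delays in \cite{lamperski2015}. Finite propagation speed is also the basis of the convex design method in \cite{bamieh2005}. We use several other known ideas. The iteration that limits the speed of a controller with bounded gain is that of Lieb and Robinson \cite{lieb1972}. Our stabilizing term is the serial consensus of \cite{hansson2023}. Our low-order controller is a multiscale version of a lifted Markov chain \cite{diaconis2000,chen1999}, and our bound on the order follows the idea of Newman's lower bound for rational approximation of $|x|$ \cite{newman1964}.

\subsection*{Contributions}
We treat integrators of any order $r\ge1$, where $r=1$ is consensus and $r=2$ is a vehicle formation.
\begin{itemize}
\item In Section~\ref{sec:lower}, we prove a {\it lower bound for all local controllers} with bounded gain, on any connected graph. The controllers may be nonlinear, time-varying and different at each node, and may have any number of states.

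\item In Sections~\ref{sec:design} and~\ref{sec:guarantees}, we design a {\it disturbance-feedback controller that attains the lower bound} up to a constant factor, with bounded gain and bounded control effort. On tori, it improves every unbounded rate of \cite{bamieh2012,tegling2019} for purely relative feedback. In particular, consensus in two dimensions can be kept coherent.

\item In Section~\ref{sec:fixed}, we answer the question of \cite{tegling2019} in its original setting: {\it no fixed spatially invariant linear controller of finite order} improves on the static rates. The proof needs no reflection symmetry.

\item In Section~\ref{sec:tradeoff}, we find the {\it memory needed} to pass from one regime to the other. For consensus on a ring with spatially invariant linear controllers, $\Theta(\log N)$ states per agent are necessary and sufficient for the optimal rate.
\end{itemize}

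\section{Preliminaries and Problem Formulation}\label{sec:prelim}
\subsection{Notation and Terminology}
Let $\G$ be a connected undirected graph with node set $\V$, where $|\V|=N\ge2$. Its graph distance is $\dist$, its diameter is $\diam$, and $\B_i(k)=\{j\in\V:\dist(i,j)\le k\}$. Let $\CL$ be the Laplacian of $\G$ divided by twice the maximum degree. Thus $\CL$ is symmetric, its spectrum lies in $[0,1]$, and its absolute row sums are at most $1$. Let $\one$ be the vector of ones and $\bar A=\one\one^\top/N$. The Frobenius norm is $\norm{\cdot}_F$, and $\ii$ is the imaginary unit. For a function $f$ on $[0,\infty)$, its Laplace transform is $\hat f$, and $\norm{f}_2=\norm{\hat f}_2$ is its $L^2$ norm, taken with the Frobenius norm for matrices. The letters $c$ and $C$ denote positive constants that may change between occurrences and never depend on $\G$ or $N$. We write $a\asymp b$ if $cb\le a\le Cb$.

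\subsection{Local Control with Relative Measurements}\label{sec:model}
Agent $i\in\V$ has a scalar position $x_i$, which satisfies
\begin{equation}\label{eq:agent}
x_i^{(r)}(t)=u_i(t)+w_i(t),
\end{equation}
where $w_i=\dot W_i$ and the $W_i$ are independent standard Brownian motions. The state of the agent is $X_i=(x_i,\dot x_i,\dots,x_i^{(r-1)})$. Its controller has an internal state $z_i\in\R^{q_i}$, and we call $\max_iq_i$ the {\it order} of the controller. All states start at zero.

\begin{assumption}\label{ass:local}
The controller is local, with range $\ell\in\Z_{\ge1}$ and gain $\Lambda\ge1$. That is,
\begin{equation}\label{eq:controller}
(u_i,\dot z_i)=f_i\big(t,\,(X_j-X_i,\ z_j)_{j\in\B_i(\ell)}\big)\quad\forall i\in\V,
\end{equation}
where $f_i$ is continuous, and is $\Lambda$-Lipschitz in its second argument with respect to the maximum norm on both sides.
\end{assumption}

The closed loop then has a unique solution for each noise path, and this solution has finite second moments. A bound on the gain is needed, since the variance could otherwise be reduced at will by speeding up the feedback. The {\it coherence cost} and the {\it control effort} are
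\begin{equation}\label{eq:cost}
J=\limsup_{t\to\infty}\frac1N\sum_{i\in\V}\E\big[(x_i(t)-\bar x(t))^2\big],\qquad
U=\limsup_{t\to\infty}\frac1N\sum_{i\in\V}\E\big[u_i(t)^2\big],
\end{equation}
where $\bar x=\frac1N\sum_ix_i$.

The setting of \cite{bamieh2012,tegling2019} is the torus $\Z_L^d$, where $N=L^d$ and we take $L>2\ell$. A {\it spatially invariant linear} controller of order $q$ has the form
\begin{equation}\label{eq:invariant}
(u_i,\dot z_i)=\sum_{o\in\Z^d,\ \norm{o}_1\le\ell}\big(F_o(X_{i+o}-X_i)+E_oz_{i+o}\big)
\end{equation}
with real matrices $F_o$ and $E_o$. The spatial Fourier transform splits the closed loop into systems of dimension $r+q$. Their state matrices $\A(\theta)$ are trigonometric polynomials in $\theta\in\R^d$, and satisfy $\A(-\theta)=\overline{\A(\theta)}$. Let $\phi(t,\theta)$ be the impulse response from $w$ to $x$ at frequency $\theta$, and let $\Theta_L$ be the set of nonzero points of $\frac{2\pi}{L}\Z^d\cap(-\pi,\pi]^d$. Parseval's identity and Cramer's rule give
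\begin{equation}\label{eq:fourier}
J=\frac1N\sum_{\theta\in\Theta_L}\norm{\phi(\cdot,\theta)}_2^2,\qquad
\hat\phi(s,\theta)=\frac{P(s,\theta)}{D(s,\theta)},\qquad D(s,\theta)=\det(sI-\A(\theta)),
\end{equation}
where $P$ is a cofactor of $sI-\A(\theta)$. Since the measurements are relative, we have $\hat\phi(s,0)=s^{-r}$. We call the controller {\it admissible} if no $\A(\theta)$ with $\theta\in\Theta_L$ has an eigenvalue with positive real part. Every stabilizing controller is admissible.

\begin{example}\label{ex:ring}
Let $r=1$ and let $\G$ be the ring $\Z_N$. The static controller $u_i=x_{i+1}-2x_i+x_{i-1}$ has $\hat\phi=1/(s+2-2\cos\theta)$. Hence $\norm{\phi(\cdot,\theta)}_2^2\asymp\theta^{-2}$ and $J\asymp N$.
\end{example}

\subsection{Problem Formulation and Summary of Results}
Let $J_\star(\G)$ be the infimum of $J$ over all controllers that satisfy Assumption~\ref{ass:local} with given $\ell$ and $\Lambda$. We seek the size of $J_\star(\G)$, and the order needed to approach it. Define
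\begin{equation}\label{eq:volume}
g_i(k)=\frac1{|\B_i(k)|}-\frac1N,\qquad
\Upsilon_r(\G)=\frac1N\sum_{i\in\V}\sum_{k\ge0}(k+1)^{2r-2}g_i(k).
\end{equation}
Each $g_i$ is nonincreasing and vanishes for $k\ge\diam$. We will show that $J_\star(\G)\asymp\Upsilon_r(\G)$. To state the rates on tori, let
\begin{equation*}
\Xi_m(L)=\begin{cases}L^{m-d}&\text{if }d<m,\\ \log L&\text{if }d=m,\\ 1&\text{if }d>m.\end{cases}
\end{equation*}
The optimal rate is $\Xi_{2r-1}(L)$, whereas the best rate of a fixed controller of the form \eqref{eq:invariant} is $\Xi_{2r}(L)$. Table~\ref{tab:rates} lists the two classical cases.

\begin{table}[htbp]
\centering
\begin{tabular}{llcccc}
\toprule
 & Controllers & $d=1$ & $d=2$ & $d=3$ & $d=4$\\
\midrule
$r=1$ & Fixed, of the form \eqref{eq:invariant}, any order (Theorem~\ref{thm:fixed}) & $N$ & $\log N$ & $1$ & $1$\\
 & All local controllers (Theorem~\ref{thm:main}) & $\log N$ & $1$ & $1$ & $1$\\
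\midrule
$r=2$ & Fixed, of the form \eqref{eq:invariant}, any order (Theorem~\ref{thm:fixed}) & $N^3$ & $N$ & $N^{1/3}$ & $\log N$\\
 & All local controllers (Theorem~\ref{thm:main}) & $N^2$ & $N^{1/2}$ & $\log N$ & $1$\\
\bottomrule
\end{tabular}
\caption{Optimal scaling of $J$ on $\Z_L^d$. The first and third rows were known for order zero \cite{bamieh2012} and order one \cite{tegling2019}.}
\label{tab:rates}
\end{table}

\section{A Lower Bound for All Local Controllers}\label{sec:lower}
As in \cite{lamperski2015,ye2021}, we split the state into uncorrelated parts according to where and when the disturbances entered. Since our controllers may be nonlinear, we do this by orthogonal projection. Fix $t>0$. By the Riesz representation theorem, there are unique $\kappa_{ij}\in L^2(0,t)$ such that
\begin{equation}\label{eq:kernel}
\E\Big[x_i(t)\int_0^t\psi(t-\tau)\,\dd W_j(\tau)\Big]=\int_0^t\kappa_{ij}(a)\psi(a)\,\dd a\quad\forall\psi\in L^2(0,t).
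\end{equation}
Thus $\kappa_{ij}(a)$ is the mean effect on agent $i$ of a disturbance of age $a$ at node $j$. For a linear time-invariant controller, it is the impulse response. We write $\kappa_{i\CS}=\sum_{j\in\CS}\kappa_{ij}$ for $\CS\subseteq\V$, and let $h(a)=a^{r-1}/(r-1)!$ be the open-loop impulse response. The results of this section are proved in Appendix~\ref{app:lower}.

\begin{lemma}\label{lem:kernel}
Under Assumption~\ref{ass:local}, the following hold for all $i,i'\in\V$:\\
(a) $\E[(x_i(t)-x_{i'}(t))^2]\ge\int_0^t\sum_j(\kappa_{ij}(a)-\kappa_{i'j}(a))^2\,\dd a$.\\
(b) $\kappa_{i\V}(a)=h(a)$ for almost every $a$.\\
(c) If $k\in\Z_{\ge0}$ and $\dist(i,\CS)>\ell k$, then $|\kappa_{i\CS}(a)|\le h(a)\sum_{n>k}(2\Lambda a)^n/n!$ for almost every $a$.
\end{lemma}

By part (b), feedback cannot change the total weight $h(a)$ that an agent puts on the disturbances of age $a$. By part (c), it can only spread this weight over a ball whose radius is proportional to $a$. The sum of squares is smallest when the weight is spread evenly, which leads to the following bound.

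\begin{proposition}\label{prop:lower}
Every controller satisfying Assumption~\ref{ass:local} has $J\ge c\,(\ell\Lambda)^{1-2r}\,\Upsilon_r(\G)$, where $c>0$ depends only on $r$.
\end{proposition}

\section{Control Policy Design}\label{sec:design}
Adjacent agents can recover the difference of their disturbances from the identity
\begin{equation}\label{eq:reconstruct}
w_j-w_i=(x_j-x_i)^{(r)}-(u_j-u_i).
\end{equation}
If these differences are relayed, then after a time of order $k$, agent $i$ knows them throughout $\B_i(k)$. It can estimate its own past disturbance by
\begin{equation*}
\frac1{|\B_i(k)|}\sum_{j\in\B_i(k)}(w_i-w_j),
\end{equation*}
and cancel the effect of the estimate. What remains is the average disturbance over the ball. The weights of this average differ from those of the network average by $g_i(k)$ in squared norm. Our controller keeps refining the estimate of each past disturbance as the ball grows, and does so smoothly in order to limit the control effort.

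For $l\in\Z_{\ge0}$, let $R_l=\lfloor2^{l-1}\rfloor$, and let $A_l$ be the matrix whose $i$th row is the uniform distribution on $\B_i(R_l)$. In particular, $A_0=I$. Fix a smooth nonincreasing function $\chi$ that equals $1$ on $(-\infty,r]$ and $0$ on $[2r,\infty)$. Put $\chi_0=\chi$ and $\chi_l(y)=\chi(2^{-l}y)-\chi(2^{1-l}y)$ for $l\ge1$. These functions are nonnegative and sum to one. For $n\in\Z_{\ge0}$, define
\begin{equation}\label{eq:coefficients}
M_n=\sum_{l\ge0}\chi_l(n)A_l,\qquad\Phi_n=\binom n{r-1}M_n,\qquad\Gamma_n=\Delta^r\Phi_n,
\end{equation}
where $\Delta$ is the forward difference in $n$. Let $n_\star=4r\diam$. In this section and the next, $C$ depends only on $r$, and the omitted proofs are in Appendix~\ref{app:design}.

\begin{lemma}\label{lem:coefficients}
The matrices in \eqref{eq:coefficients} satisfy the following:\\
(a) $\Phi_n=0$ for $n<r-1$, $\Phi_{r-1}=I$, and $\Gamma_n\one=0$ for all $n$. For $n\ge n_\star$, we have $M_n=\bar A$ and $\Gamma_n=0$.\\
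(b) $(\Gamma_n)_{ij}=0$ if $\dist(i,j)>n$, and $\sum_j|(\Gamma_n)_{ij}|\le C/(n+1)$.\\
(c) $\sum_n\binom n{r-1}^2\norm{M_n-\bar A}_F^2\le CN\Upsilon_r(\G)$.
\end{lemma}

In continuous time, we replace each unit delay by the filter $1/(s+1)$. Our target response from $w$ to $x$ is therefore
\begin{equation}\label{eq:target}
\Phi(t)=\sum_{n\ge0}p_n(t)\Phi_n,\qquad p_n(t)=e^{-t}\frac{t^n}{n!}.
\end{equation}
Algorithm~\ref{alg:main} gives the controller. Its signal $\zeta_{ij}^n$ is the difference $w_j-w_i$ after $n+1$ such filters.

\begin{algorithm}
\caption{Disturbance-feedback controller at node $i\in\V$}\label{alg:main}
\textbf{Input:} graph $\G$ and the $i$th rows of $\Gamma_0,\dots,\Gamma_{n_\star-1}$
\begin{algorithmic}[1]
\State For each $j\ne i$, fix a neighbor $i'=i'(j)$ of $i$ on a shortest path to $j$
\State Keep a state $z_{ij}^n$, initially zero, for all $0\le n<n_\star$ and $j\in\B_i(n+1)\setminus\{i\}$
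\For{all $t\ge0$}
\State Set $\zeta_{ij}^0=z_{ij}^0+x_j^{(r-1)}-x_i^{(r-1)}$, $\ \zeta_{ij}^n=(n+1)^{-1/4}z_{ij}^n$ for $n\ge1$, and $\zeta_{ii}^n=0$ for all $n$
\State Apply $u_i=-\sum_{k=1}^r\binom rk\big(\CL^kx^{(r-k)}\big)_i+\sum_{n<n_\star}\sum_{j\in\B_i(n)}(\Gamma_n)_{ij}\zeta_{ij}^n$
\State Update $\dot z_{ij}^0=-\zeta_{ij}^0-(u_j-u_i)$
\State Update $\dot z_{ij}^n=-z_{ij}^n+(n+1)^{1/4}\big(\zeta_{ii'}^{n-1}+\zeta_{i'j}^{n-1}\big)$ for $n\ge1$
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{proposition}\label{prop:implement}
Algorithm~\ref{alg:main} is a linear time-invariant controller of order at most $Nn_\star$. It satisfies Assumption~\ref{ass:local} with range $r+1$ and a gain $\Lambda_r$ that depends only on $r$. All closed-loop eigenvalues have negative real parts, except for the $r$ zero eigenvalues of the common motion. The transfer matrix from $w$ to $x$ is $\Psi\hat\Phi$, where $\Psi(s)=s^r(sI+\CL)^{-r}$.
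\end{proposition}

We add three comments on Algorithm~\ref{alg:main}. First, lines 4 and 6 carry out \eqref{eq:reconstruct} without differentiating a measurement. Second, the first sum in line 5 is needed only for internal stability, since disturbance feedback alone would leave the open-loop poles at zero. Third, on a torus the neighbors $i'(j)$ can be chosen in a translation-invariant way, and the controller then has the form \eqref{eq:invariant}, with an order that grows with $N$.

\section{Performance Guarantees}\label{sec:guarantees}
The factor $\Psi$ is a contraction on the imaginary axis, so the stabilizing term cannot increase the coherence cost of the target response. This gives the following result.

\begin{proposition}\label{prop:upper}
Algorithm~\ref{alg:main} achieves $J\le C\Upsilon_r(\G)$ and $U\le C$.
\end{proposition}

Propositions~\ref{prop:lower}--\ref{prop:upper} together prove our main theorem.

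\begin{theorem}\label{thm:main}
Let $r\ge1$, $\ell\ge r+1$ and $\Lambda\ge\Lambda_r$. For every connected graph $\G$,
\begin{equation*}
c\,(\ell\Lambda)^{1-2r}\,\Upsilon_r(\G)\le J_\star(\G)\le C\,\Upsilon_r(\G),
\end{equation*}
where $c$ and $C$ depend only on $r$. A stabilizing linear time-invariant controller with $U\le C$ achieves the upper bound.
\end{theorem}

\begin{corollary}\label{cor:rates}
In the setting of Theorem~\ref{thm:main}, the following hold:\\
(a) $J_\star(\Z_L^d)\asymp\Xi_{2r-1}(L)$, with constants that depend on $r$, $d$, $\ell$ and $\Lambda$.\\
(b) If $r=1$, then $J_\star(\G)\le C\log N$ for every connected graph.
\end{corollary}
\begin{proof}
On the torus, $g_i(k)\le C(k+1)^{-d}$ for all $k$, and $g_i(k)=0$ for $k\ge dL$. Moreover, $g_i(k)\ge c(k+1)^{-d}$ for $k\le L/8$. Hence $\Upsilon_r\asymp\sum_{k=1}^Lk^{2r-2-d}\asymp\Xi_{2r-1}(L)$. Part (b) follows because $|\B_i(k)|\ge k+1$ for $k<N$.
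\end{proof}

For the ring in Example~\ref{ex:ring}, the optimal cost is thus of order $\log N$. More generally, $J_\star$ is bounded on any family of graphs with $|\B_i(k)|\ge\min\{N,ck^\alpha\}$ for some $\alpha>2r-1$, whatever the effective resistances are.

\section{The Role of the Controller Order}\label{sec:order}
We now restrict attention to controllers of the form \eqref{eq:invariant}. Both of our lower bounds for them rest on the next inequality. The omitted proofs of this section are in Appendix~\ref{app:order}.

\begin{lemma}\label{lem:damping}
Consider an admissible controller, and any $\theta\in\Theta_L$ with $\norm{\phi(\cdot,\theta)}_2<\infty$. For every real $s>0$,
\begin{equation}\label{eq:damping}
2s\,|\hat\phi(s,\theta)|^2\le\Big(1-\frac{|D(-s,-\theta)|^2}{|D(s,\theta)|^2}\Big)\norm{\phi(\cdot,\theta)}_2^2.
\end{equation}
\end{lemma}

The bracket vanishes if $D$ is a homogeneous polynomial in $(s,\theta)$. A good controller must therefore keep $D$ far from homogeneous at the scales that contribute to the cost, and a controller of finite order can do so at only finitely many scales.

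\subsection{Controllers of Fixed Order}\label{sec:fixed}
Here the matrices $F_o$ and $E_o$ do not depend on $L$. The next lemma is a version of a classical property of hyperbolic polynomials.

\begin{lemma}\label{lem:vanishing}
Suppose that for all $\theta\in\R^d$, no eigenvalue of $\A(\theta)$ has positive real part. Let $D_0$ and $P_0$ be the nonzero homogeneous terms of lowest degree in the Taylor series of $D$ and $P$ at $(s,\theta)=(0,0)$. Then $\deg D_0-\deg P_0\ge r$.
\end{lemma}

\begin{theorem}\label{thm:fixed}
Fix $r$, $d$ and a controller of the form \eqref{eq:invariant}, of any finite order and range. There are $c>0$ and $L_0$ such that $J\ge c\,\Xi_{2r}(L)$ for every $L\ge L_0$ at which the controller is admissible. Conversely, some fixed static controller is stabilizing and has $J\le C\,\Xi_{2r}(L)$.
\end{theorem}
\begin{proof}
We may assume that the controller is admissible for infinitely many $L$. The union of the corresponding sets $\Theta_L$ is dense in $(-\pi,\pi]^d$, so the hypothesis of Lemma~\ref{lem:vanishing} holds by continuity. Since $D_0P_0$ is a nonzero homogeneous polynomial, it is nonzero at some $(s_0,v_0)$ with $s_0>0$ and $\norm{v_0}=1$. For small $\theta$ in a narrow open cone around $v_0$, put $s=s_0\norm\theta$. Using $|D_0(-s,-\theta)|=|D_0(s,\theta)|$, we obtain, uniformly in the cone,
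\begin{equation*}
|\hat\phi(s,\theta)|\ge c\norm\theta^{-r},\qquad\frac{|D(-s,-\theta)|}{|D(s,\theta)|}=1+O(\norm\theta).
\end{equation*}
Lemma~\ref{lem:damping} then gives $\norm{\phi(\cdot,\theta)}_2^2\ge c\norm\theta^{-2r}$ for all such $\theta\in\Theta_L$. For a constant $k_0$ and all integers $k_0\le k\le\log_2L-k_0$, the cone contains at least $cN2^{-kd}$ points of $\Theta_L$ with $2^{-k-1}\le\norm\theta<2^{-k}$. By \eqref{eq:fourier}, $J\ge c\sum_k2^{k(2r-d)}\ge c\,\Xi_{2r}(L)$ for large $L$.

For the converse, use the static relative feedback whose closed-loop polynomial is $\prod_{j=1}^{\lfloor r/2\rfloor}(s^2+\CL s+j\CL)$, multiplied by $s+\CL$ if $r$ is odd. For an eigenvalue $\lambda\in(0,1]$ of $\CL$, the $r$ poles have real parts at most $-\lambda/2$ and mutual distances at least $c\sqrt\lambda$. The residues are thus at most $C\lambda^{-(r-1)/2}$, so $\norm{\phi}_2^2\le C\lambda^{-r}$. Since $\lambda\asymp\norm\theta^2$, summing over $\Theta_L$ gives the claim.
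\end{proof}

\subsection{Tradeoff between Order and Coherence}\label{sec:tradeoff}
We return to Example~\ref{ex:ring}, and let the coefficients depend on $N$. Fix an integer $1\le K\le\log_2N$, and put $b=N^{1/K}\ge2$ and $a_k=b^{-k}$. Agent $i$ carries virtual positions $\xi_i^k$ and $\eta_i^k$ for $0\le k\le K$, where $\xi_i^0=x_i$. With $k^+=\min\{k+1,K\}$, we want them to obey
\begin{equation}\label{eq:ring}
\dot\xi_i^k=(\xi_{i+1}^k-\xi_i^k)+a_k(\eta_i^k-\xi_i^k)+w_i,\qquad
\dot\eta_i^k=a_k(\xi_i^{k^+}-\eta_i^k)+w_i.
\end{equation}
Again, all internal variables are driven by a disturbance that is not measured. To realize \eqref{eq:ring}, the controller stores the $2K+1$ offsets $\xi_i^k-x_i$ ($k\ge1$) and $\eta_i^k-x_i$ ($k\ge0$), and takes $u_i$ to be the drift of $\xi_i^0$. The derivative of each offset is the corresponding drift in \eqref{eq:ring} minus $u_i$, since $w_i$ cancels. Each drift depends only on $x_{i+1}-x_i$ and the offsets at $i$ and $i+1$. Thus the controller has the form \eqref{eq:invariant}, with range $1$ and gain at most $7$.

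\begin{proposition}\label{prop:ringupper}
The controller \eqref{eq:ring} makes $\A(\theta)$ stable for all $\theta\in\Theta_N$, and achieves $J\le CN^{2/K}\log N$ and $U\le C$, where $C$ is a universal constant.
\end{proposition}

\begin{proposition}\label{prop:ringlower}
Let $r=d=1$. Every admissible controller of the form \eqref{eq:invariant} with order $q$, range $\ell$ and gain $\Lambda$ has $J\ge cN^{c/(q+1)}\log N$, where $c>0$ depends only on $\ell$ and $\Lambda$.
\end{proposition}

\begin{theorem}\label{thm:tradeoff}
Let $r=d=1$, $\ell\ge1$ and $\Lambda\ge7$. Let $J_q$ be the infimum of $J$ over admissible controllers of the form \eqref{eq:invariant} with range $\ell$, gain $\Lambda$ and order at most $q$. Then
\begin{equation*}
c\,N^{c/(q+1)}\log N\le J_q\le C\,N^{10/(q+1)}\log N,
\end{equation*}
where $c$ and $C$ depend only on $\ell$ and $\Lambda$. In particular, $J_q=O(\log N)$ if and only if $q=\Omega(\log N)$.
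\end{theorem}
\begin{proof}
The lower bound is Proposition~\ref{prop:ringlower}. For $q\le2$, the upper bound follows from Example~\ref{ex:ring}. For $q\ge3$, apply Proposition~\ref{prop:ringupper} with $K=\min\{\lfloor(q-1)/2\rfloor,\lfloor\log_2N\rfloor\}$. Then either $K\ge(q+1)/5$ or $N^{2/K}\le16$.
\end{proof}

\begin{remark}\label{rem:noise}
The improvement on the ring does not rely on exact sensing. The proof of Proposition~\ref{prop:ringupper} shows that its bound on $J$ still holds when independent unit white noises are added to the measurements $x_{i+1}-x_i$.
\end{remark}

\section{Conclusion}
We determined, up to constant factors, the best coherence that local controllers with relative measurements can achieve on any connected graph. It is set by volume growth, and is attained by feeding back disturbance estimates that improve as information arrives. The classical scaling laws hold for every fixed spatially invariant linear controller of finite order, and can be beaten when the memory grows with the network. The controller for general graphs is large and uses knowledge of the graph. The least order needed beyond consensus on a ring, and the sharp constant in the exponent of Theorem~\ref{thm:tradeoff}, remain to be found.

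\section*{Appendix}
\appendix

\section{Proofs for the Lower Bound}\label{app:lower}
\subsection{Proof of Lemma~\ref{lem:kernel}}
By \eqref{eq:kernel}, the variable $\sum_j\int_0^t\kappa_{ij}(t-\tau)\,\dd W_j(\tau)$ is the orthogonal projection of $x_i(t)$ onto the space of Wiener integrals. Part (a) follows from Bessel's inequality and the It\^o isometry.

Fix $\CS\subseteq\V$ and $\psi\in L^2(0,t)$. Let a superscript $\varepsilon$ mark the solution obtained when $\varepsilon\psi(t-\tau)$ is added to $w_j(\tau)$ for every $j\in\CS$. Put $Z=\sum_{j\in\CS}\int_0^t\psi(t-\tau)\,\dd W_j(\tau)$. The Cameron--Martin formula states that $\E[x_i^\varepsilon(t)]=\E[x_i(t)\exp(\varepsilon Z-\varepsilon^2\E[Z^2]/2)]$. Since $x_i(t)$ is square integrable, we can differentiate at $\varepsilon=0$ and obtain
\begin{equation}\label{eq:shift}
\int_0^t\kappa_{i\CS}(a)\psi(a)\,\dd a=\lim_{\varepsilon\to0}\frac{\E[x_i^\varepsilon(t)-x_i(t)]}{\varepsilon}.
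\end{equation}
If $\CS=\V$, all agents receive the same additional input. By uniqueness of solutions, the relative states, internal states and control inputs do not change. Hence $x_i^\varepsilon(t)-x_i(t)=\varepsilon\int_0^th(a)\psi(a)\,\dd a$, which proves (b).

For (c), write $(\I f)(\tau)=\int_0^\tau f$, and let $F(\tau)=|\varepsilon|\int_0^\tau|\psi(t-\tau')|\,\dd\tau'$. Let $\delta_j(\tau)$ be the maximum norm of the change in $(X_j,z_j)$ at time $\tau$. Assumption~\ref{ass:local} gives, for each noise path,
\begin{equation*}
\delta_j\le\mathbf 1_{\{j\in\CS\}}F+2\Lambda\,\I\max_{j'\in\B_j(\ell)}\delta_{j'}.
\end{equation*}
For $m\ge-1$, let $\bar\delta_m$ be the maximum of $\delta_j$ over the nodes with $\dist(j,\CS)>\ell m$, taken as zero if there are none. Then $\bar\delta_{-1}\le F+2\Lambda\I\bar\delta_{-1}$, and $\bar\delta_m\le2\Lambda\I\bar\delta_{m-1}$ for $m\ge0$. Iterating these inequalities yields $\bar\delta_{k-1}\le\sum_{n\ge k}(2\Lambda\I)^nF$.

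If $\dist(i,\CS)>\ell k$, then $w_i$ does not change and $|u_i^\varepsilon-u_i|\le2\Lambda\bar\delta_{k-1}$. Integrating $r$ times gives
\begin{equation*}
|x_i^\varepsilon(t)-x_i(t)|\le|\varepsilon|\int_0^t|\psi(a)|\sum_{n\ge k}\frac{(2\Lambda)^{n+1}a^{n+r}}{(n+r)!}\,\dd a
\le|\varepsilon|\int_0^t|\psi(a)|\,h(a)\sum_{n>k}\frac{(2\Lambda a)^n}{n!}\,\dd a,
\end{equation*}
where we used $(n+r)!\ge(r-1)!\,(n+1)!$. Since $\psi$ is arbitrary, (c) follows from \eqref{eq:shift}.\hfill\qed

\subsection{Proof of Proposition~\ref{prop:lower}}
Let $\tau_0=1/(10e\Lambda)$ and $t\ge\tau_0N$. Fix an integer $0\le k<N$ and an age $a\in[\tau_0k,\tau_0(k+1)]$. For $n>k$, we have $(2\Lambda a)^n/n!\le(2e\Lambda a/n)^n\le5^{-n}$. The sum in Lemma~\ref{lem:kernel}(c) is therefore at most $1/4$.

Take $i\in\V$, $i'\notin\B_i(2\ell k)$ and $\CS=\B_i(\ell k)$. Both $\dist(i,\V\setminus\CS)$ and $\dist(i',\CS)$ exceed $\ell k$. Lemma~\ref{lem:kernel}(b)--(c) gives $\kappa_{i\CS}(a)\ge\frac34h(a)$ and $\kappa_{i'\CS}(a)\le\frac14h(a)$ for almost every such $a$. By the Cauchy--Schwarz inequality,
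\begin{equation*}
\sum_j\big(\kappa_{ij}(a)-\kappa_{i'j}(a)\big)^2\ge\frac{h(a)^2}{4|\B_i(\ell k)|}\ge\frac{h(a)^2}{4|\B_i(2\ell k)|}.
\end{equation*}
There are $N-|\B_i(2\ell k)|$ choices of $i'$. Thus Lemma~\ref{lem:kernel}(a) yields
\begin{equation*}
\frac1N\sum_i\E\big[(x_i(t)-\bar x(t))^2\big]=\frac1{2N^2}\sum_{i,i'}\E\big[(x_i(t)-x_{i'}(t))^2\big]
\ge\frac1{8N}\sum_i\sum_{k\ge0}g_i(2\ell k)\int_{\tau_0k}^{\tau_0(k+1)}h(a)^2\,\dd a.
\end{equation*}
The integral is at least $c\tau_0^{2r-1}(k+1)^{2r-2}$. Finally, since $g_i$ is nonincreasing, grouping indices into blocks of length $2\ell$ gives $\sum_k(k+1)^{2r-2}g_i(k)\le(2\ell)^{2r-1}\sum_k(k+1)^{2r-2}g_i(2\ell k)$.\hfill\qed

\section{Proofs for Algorithm~\ref{alg:main}}\label{app:design}
\subsection{Proof of Lemma~\ref{lem:coefficients}}
We use two support properties. If $\chi_l(y)\ne0$, then $y<r2^{l+1}$; if in addition $l\ge1$, then $y>r2^{l-1}$.

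For (a), the first two claims follow from $\binom n{r-1}=0$ for $n<r-1$ and $M_{r-1}=A_0=I$. We have $\Phi_n\one=\binom n{r-1}\one$, and $\Delta^r$ annihilates polynomials of degree $r-1$, so $\Gamma_n\one=0$. If $n\ge n_\star$ and $\chi_l(n)\ne0$, then $R_l>\diam$ and $A_l=\bar A$. Hence $M_n=\bar A$ and $\Gamma_n=0$.

For (b), write $\Gamma_n=\sum_l(\Delta^r\omega_l)(n)A_l$, where $\omega_l(y)=\binom y{r-1}\chi_l(y)$. If $l\ge1$ and $(\Delta^r\omega_l)(n)\ne0$, then $n+r>r2^{l-1}$, which implies $n\ge2^{l-1}=R_l$. This proves the claim on the support. On $[0,r2^{l+1}]$, the $(r-m)$th derivative of $\binom y{r-1}$ is at most $C2^{l(m-1)}$ in absolute value for $1\le m\le r$, and it vanishes for $m=0$. Also, $|\chi_l^{(m)}|\le C2^{-lm}$. Leibniz's rule gives $|\omega_l^{(r)}|\le C2^{-l}$ on $[0,\infty)$, and therefore $|(\Delta^r\omega_l)(n)|\le C2^{-l}$. Only indices with $r2^{l+1}>n$ contribute, and each $A_l$ is stochastic. Summing the geometric series proves (b).

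For (c), the $i$th row of $A_l-\bar A$ has squared norm $g_i(R_l)$. By convexity,
\begin{equation*}
\sum_n\binom n{r-1}^2\norm{M_n-\bar A}_F^2\le\sum_i\sum_lg_i(R_l)\sum_n\binom n{r-1}^2\chi_l(n)\le C\sum_i\sum_l2^{l(2r-1)}g_i(R_l).
\end{equation*}
For $l\ge2$, monotonicity gives $2^{l(2r-1)}g_i(R_l)\le C\sum_{R_{l-1}<k\le R_l}(k+1)^{2r-2}g_i(k)$. The terms $l=0,1$ are bounded by constant multiples of the terms $k=0,1$ in \eqref{eq:volume}.\hfill\qed

\subsection{Proof of Proposition~\ref{prop:implement}}
First, we check Assumption~\ref{ass:local}. Line 7 is well defined because $\dist(i,i')=1$ and $\dist(i',j)\le n$. For $1\le k\le r$, the matrix $\CL^k$ has range $k$, zero row sums, and absolute row sums at most $1$. The first sum in line 5 therefore uses only relative states within distance $r$, with gain at most $2^r$. By Lemma~\ref{lem:coefficients}(b), the second sum has gain at most $C\sum_n(n+1)^{-5/4}\le C$. Line 6 uses $u_j$ for a neighbor $j$, so it has range $r+1$ and bounded gain. Line 7 has range at most $2$ and a bounded number of terms, each with a coefficient of size at most $2^{1/4}$.

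Next, \eqref{eq:agent} and lines 4, 6 and 7 give
\begin{equation}\label{eq:zeta}
\dd\zeta_{ij}^0=-\zeta_{ij}^0\,\dd t+\dd W_j-\dd W_i,\qquad
\dot\zeta_{ij}^n=-\zeta_{ij}^n+\zeta_{ii'}^{n-1}+\zeta_{i'j}^{n-1}\quad(n\ge1).
\end{equation}
Since $\dot p_n=p_{n-1}-p_n$, induction on $n$ shows that $\zeta_{ij}^n=p_n*(w_j-w_i)$. Let $v_i$ be the second sum in line 5. As $\Gamma_n\one=0$, we obtain $v=(\sum_np_n\Gamma_n)*w$.

Differentiating \eqref{eq:target} gives $\Phi^{(m)}=\sum_np_n\Delta^m\Phi_n$. In particular, $v=\Phi^{(r)}*w$. By Lemma~\ref{lem:coefficients}(a), we have $\Phi^{(m)}(0)=0$ for $m<r-1$ and $\Phi^{(r-1)}(0)=I$. The Laplace transform of $\Phi^{(r)}$ is thus $s^r\hat\Phi-I$. Line 5 turns \eqref{eq:agent} into $(\frac{\dd}{\dd t}+\CL)^rx=v+w$, so the transfer matrix from $w$ to $x$ is $(sI+\CL)^{-r}s^r\hat\Phi$.

Finally, the closed loop is block triangular in the coordinates $(X,\zeta)$. All eigenvalues of \eqref{eq:zeta} equal $-1$. The other eigenvalues are those of $-\CL$, each repeated $r$ times, and zero is a simple eigenvalue of $\CL$.\hfill\qed

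\subsection{Proof of Proposition~\ref{prop:upper}}
Since $\sum_np_n(t)=1$ and $\int_0^\infty p_n=1$, Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\Big\|\sum_np_nY_n\Big\|_2^2\le\sum_n\norm{Y_n}_F^2
\end{equation}
for any matrices $Y_n$. The matrix $\Psi(s)$ is diagonal in an orthonormal eigenbasis of $\CL$, with entries $(s/(s+\lambda))^r$. It is therefore a contraction for $\re s\ge0$, and it commutes with $\bar A$. Since $(I-\bar A)\bar A=0$, we have
\begin{equation*}
NJ=\norm{(I-\bar A)\Psi\hat\Phi}_2^2\le\norm{(I-\bar A)\Phi}_2^2\le\norm{\Phi-h\bar A}_2^2.
\end{equation*}
Moreover, $h=\sum_n\binom n{r-1}p_n$, so $\Phi-h\bar A=\sum_np_n\binom n{r-1}(M_n-\bar A)$. The bound on $J$ now follows from \eqref{eq:jensen} and Lemma~\ref{lem:coefficients}(c).

The transfer matrix from $w$ to $u$ is $s^r\Psi\hat\Phi-I=\Psi(s^r\hat\Phi-I)+(\Psi-I)$. By \eqref{eq:jensen} and Lemma~\ref{lem:coefficients}(b), the first term has squared norm at most $\sum_n\norm{\Gamma_n}_F^2\le CN$. For the second term, we have $|(s/(s+\lambda))^r-1|\le r\lambda/|s+\lambda|$ on the imaginary axis. Its squared norm is thus at most $r^2\operatorname{tr}(\CL)/2\le r^2N/2$. Hence $U\le C$.\hfill\qed

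\section{Proofs for the Role of the Controller Order}\label{app:order}
\subsection{Proof of Lemma~\ref{lem:damping}}
We use the standard reproducing kernel estimate in the Hardy space $H^2$ of the right half-plane. Let $\lambda_j$ be the roots of $D(\cdot,\theta)$ with negative real part, counted with multiplicity, and let $B(y)=\prod_j(y+\bar\lambda_j)/(y-\lambda_j)$. Then $B$ is analytic in the right half-plane and has modulus one on the imaginary axis.

Since $\phi(\cdot,\theta)\in L^2$, the poles of $\hat\phi(\cdot,\theta)$ are among the $\lambda_j$. The strictly proper function $\hat\phi/B$ thus has all its poles in the open right half-plane, so it is orthogonal to $H^2$. Equivalently, $\hat\phi$ is orthogonal to $BH^2$.

Let $k(y)=1/(y+s)$. Then $\langle f,k\rangle=f(s)$ for all $f\in H^2$, and $\norm k_2^2=1/(2s)$. It follows that
\begin{equation*}
|\hat\phi(s,\theta)|^2=\big|\langle\hat\phi,\,k-\overline{B(s)}Bk\rangle\big|^2\le\norm{\hat\phi}_2^2\,\frac{1-|B(s)|^2}{2s}.
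\end{equation*}
Since $s$ is real, $|s+\bar\lambda_j|=|-s-\lambda_j|$. By admissibility, the remaining roots $\lambda$ of $D(\cdot,\theta)$ are imaginary, and they satisfy $|-s-\lambda|=|s-\lambda|$. Thus $|B(s)|=|D(-s,\theta)|/|D(s,\theta)|$. Finally, $D(-s,-\theta)=\overline{D(-s,\theta)}$.\hfill\qed

\subsection{Proof of Lemma~\ref{lem:vanishing}}
Let $\mu$ be the multiplicity of $s=0$ as a root of $D(\cdot,0)$. Since $P(s,0)=s^{-r}D(s,0)$, we have $\deg P_0\le\mu-r$. It remains to show that $\deg D_0\ge\mu$.

Fix $v\in\R^d$. By Puiseux's theorem, there is an integer $Q\ge1$ such that $D(s,y^Qv)=\prod_j(s-\lambda_j(y))$, where the $\lambda_j$ are holomorphic near $y=0$. Exactly $\mu$ of them vanish at $0$. Suppose that one of these has leading term $\alpha y^p$, with $\alpha\ne0$ and $1\le p<Q$. On each ray $y=|y|e^{\ii\pi k/Q}$ with $k\in\Z$, the number $y^Q$ is real, so $\re\lambda_j(y)\le0$. Letting $|y|\to0$ gives $\re(\alpha e^{\ii\pi kp/Q})\le0$ for all $k\in\Z$. This is impossible, because repeated rotation by an angle in $(0,\pi)$ enters the open right half-plane.

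Hence these $\mu$ roots are $O(|y|^Q)$. Taking $\varepsilon=y^Q\downarrow0$, we get $D(\varepsilon s,\varepsilon v)=O(\varepsilon^\mu)$ for all real $s$ and $v$. All homogeneous terms of $D$ of degree less than $\mu$ must therefore vanish.\hfill\qed

\subsection{Proof of Proposition~\ref{prop:ringupper}}
Fix $\theta\in\Theta_N$ and put $\sigma=1-e^{\ii\theta}$. Then $2\re\sigma=|\sigma|^2$ and $4/N\le|\sigma|\le2$. Let $\hat\phi_k$ be the transfer function from $w$ to $\xi^k$, so that $\hat\phi=\hat\phi_0$. Eliminating $\eta^k$ from \eqref{eq:ring} gives $\hat\phi_k=G_k+H_k\hat\phi_{k^+}$, where
\begin{equation*}
T_k=\frac1{s+\sigma+a_k},\qquad G_k=\Big(1+\frac{a_k}{s+a_k}\Big)T_k,\qquad H_k=\frac{a_k^2}{(s+\sigma+a_k)(s+a_k)}.
\end{equation*}
We have $\norm{T_k}_2^2=1/(2a_k+|\sigma|^2)$ and $\norm{G_k}_2\le2\norm{T_k}_2$. For $\re s\ge0$, both factors in the denominator of $H_k$ have modulus at least $a_k$. They differ by $\sigma$, so one of them has modulus at least $|\sigma|/2$. Hence $|H_k|\le\epsilon_k:=\min\{1,2a_k/|\sigma|\}$, and $\epsilon_K\le1/2$ because $a_K=1/N$.

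The characteristic polynomial is $(1-H_K)\prod_k(s+\sigma+a_k)(s+a_k)$, which has no root with $\re s\ge0$. This proves stability. Moreover, for any $f_k\in H^2$, the solution of $Y_k=f_k+H_kY_{k^+}$ satisfies
\begin{equation}\label{eq:unroll}
\norm{Y_0}_2\le2\sum_{k=0}^K\norm{f_k}_2\prod_{j<k}\epsilon_j.
\end{equation}
Let $m$ be the least index with $a_m\le|\sigma|/4$. Then $1\le m\le K$ and $a_m>|\sigma|/(4b)$. For $k=m+n$ with $n\ge0$, the product in \eqref{eq:unroll} is at most $2^{-n}b^{-n(n-1)/2}$. For $k<m$, it is at most $1$.

First, take $f_k=G_k$ and use $\norm{G_k}_2\le2a_k^{-1/2}$. Since $b\ge2$ and $n-n(n-1)\le1$, we obtain
\begin{equation*}
\norm{\hat\phi}_2\le Ca_m^{-1/2}\Big(1+\sum_{n\ge0}2^{-n}b^{(n-n(n-1))/2}\Big)\le Cb^{1/2}a_m^{-1/2}\le Cb\,|\sigma|^{-1/2}.
\end{equation*}
As $\frac1N\sum_{\theta\in\Theta_N}|\sigma|^{-1}\le C\log N$, this proves the bound on $J$. A noise added to the measurement $x_{i+1}-x_i$ enters each equation for $\xi_i^k$ in \eqref{eq:ring}, and no equation for $\eta_i^k$. Its transfer function to $x$ corresponds to $f_k=T_k$, and obeys the same bound. This proves Remark~\ref{rem:noise}.

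Next, the transfer function from $w$ to $u$ is $s\hat\phi_0-1$, which is zero at $\theta=0$. A direct computation gives $sG_k+H_k=1-\sigma T_k$. Thus $Y_k=s\hat\phi_k-1$ solves the recursion with $f_k=-\sigma T_k$, and $\norm{f_k}_2\le\min\{1,|\sigma|a_k^{-1/2}\}$. In \eqref{eq:unroll}, the terms with $k<m$ sum to at most $C|\sigma|a_{m-1}^{-1/2}\le C$, and the other terms sum to at most $C\sum_n2^{-n}$. Hence $U\le C$.\hfill\qed

\subsection{Proof of Proposition~\ref{prop:ringlower}}
Constants in this proof depend only on $\ell$ and $\Lambda$. Let
\begin{equation*}
k_1=\lfloor\tfrac12\log_2N\rfloor,\qquad\nu=(2\ell+1)(q+1),\qquad m=\frac{k_1}{12\nu},\qquad\omega=\max\{1,J/k_1\}.
\end{equation*}
Proposition~\ref{prop:lower} gives $J\ge c\log N$. This proves the claim if $N$ is bounded by a constant or if $m\le1$. The claim is also immediate if $\omega>\sqrt N$. We may therefore assume that $N$ is large, $m>1$ and $\omega\le\sqrt N$.

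First, we bound $|\hat\phi|$ from below at most scales. Label the nodes by the integers $j\in(-N/2,N/2]$, and let $\kappa_j(t)$ be the impulse response from $w_j$ to $x_0$. Then $\phi(t,\theta)=\sum_j\kappa_j(t)e^{\ii j\theta}$ for $\theta\in\Theta_N$, and $\sum_j\kappa_j=1$. With $\rho(t)^2=\sum_j\kappa_j(t)^2$, Parseval's identity gives $\int_0^\infty(\rho^2-1/N)\,\dd t=J$, where the integrand is nonnegative.

For $|j|>4e\ell\Lambda t$, Lemma~\ref{lem:kernel}(c) with $k=\lceil|j|/\ell\rceil-1$ gives $|\kappa_j(t)|\le2^{1-|j|/\ell}$. Applying the Cauchy--Schwarz inequality to the other $j$, we obtain
\begin{equation*}
|\phi(t,\theta)-1|\le|\theta|\sum_j|j|\,|\kappa_j(t)|\le C|\theta|\big(1+t^{3/2}\rho(t)\big).
\end{equation*}
Let $1\le k\le k_1$ and $s\in(2^{-k},2^{1-k}]$. Multiply by $se^{-st}$, integrate, and apply the Cauchy--Schwarz inequality with $t^{3/2}=(t/\sqrt s)\sqrt{st}$. This gives
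\begin{equation}\label{eq:nearone}
|s\hat\phi(s,\theta)-1|\le C\frac{|\theta|}s\big(1+\sqrt{Y_k}\big),\qquad Y_k=\int_0^\infty2^{1-k}t\,e^{-2^{-k}t}\rho(t)^2\,\dd t.
\end{equation}
The weights $2^{1-k}te^{-2^{-k}t}$ have a bounded sum over $k$, and the $k$th weight has integral $2^{k+1}$. Hence $\sum_{k\le k_1}Y_k\le CJ+2^{k_1+2}/N\le C\omega k_1$. By Markov's inequality, at least $3k_1/4$ of the indices $k$ satisfy $Y_k\le C\omega$; we call them good.

Put $\gamma=C_1\sqrt\omega$ and $\theta(s)=2\arctan(s/\gamma)$, so that $|\theta(s)|\le2|s|/\gamma$. If the constant $C_1\ge1$ is large enough, then \eqref{eq:nearone} gives
\begin{equation}\label{eq:half}
|\hat\phi(s,\theta(s))|\ge\frac1{2s}\quad\text{whenever $k$ is good, $s\in(2^{-k},2^{1-k}]$ and $\theta(s)\in\Theta_N$.}
\end{equation}
The image of $(2^{-k},2^{1-k}]$ under $\theta(\cdot)$ has length at least $2^{-k}/\gamma\ge N^{-3/4}/C_1$. For large $N$, it contains at least $cN2^{-k}/\gamma$ points of $\Theta_N$. These images are disjoint for different $k$.

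Next, we bound the bracket in \eqref{eq:damping}. The function $D$ is a polynomial of degree $q+1$ in $s$, and a trigonometric polynomial of degree at most $\ell(q+1)$ in $\theta$. Since $e^{\ii\theta(s)}=(\gamma+\ii s)/(\gamma-\ii s)$, the function
\begin{equation*}
\Pi(s)=(\gamma^2+s^2)^{\ell(q+1)}D(s,\theta(s))
\end{equation*}
is a polynomial of degree at most $\nu$. It is not identically zero, because $D(s,\theta)\ne0$ for large real $s$ and all real $\theta$. As $\theta(\cdot)$ is odd, for the values of $s$ in \eqref{eq:half} we have
\begin{equation*}
\frac{|D(-s,-\theta(s))|^2}{|D(s,\theta(s))|^2}=\prod_\alpha\frac{|s+\alpha|^2}{|s-\alpha|^2}\ge\prod_\alpha\Big(\frac{s-|\alpha|}{s+|\alpha|}\Big)^2\ge1-4\sum_\alpha\min\Big\{\frac s{|\alpha|},\frac{|\alpha|}s\Big\},
\end{equation*}
where $\alpha$ runs over the nonzero roots of $\Pi$ with multiplicity. The bracket in \eqref{eq:damping} is thus at most $8\beta_k$, where $\beta_k=\sum_\alpha2^{-|k+\log_2|\alpha||}$. Lemma~\ref{lem:damping} and \eqref{eq:half} now show that $\beta_k>0$ and $\norm{\phi(\cdot,\theta(s))}_2^2\ge c2^k/\beta_k$. Summing in \eqref{eq:fourier}, we get
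\begin{equation}\label{eq:sumscales}
J\ge\frac c\gamma\sum_{k\ \mathrm{good}}\frac1{\beta_k}.
\end{equation}

Finally, discard the indices $k$ within distance $m$ of some $-\log_2|\alpha|$. This removes at most $(2m+1)\nu\le k_1/4$ indices, so at least $k_1/2$ good indices remain. Over these, $\sum_k\beta_k\le4\nu2^{-m}$. By the Cauchy--Schwarz inequality and $k_1>12\nu$,
\begin{equation*}
\sum_{k\ \mathrm{good}}\frac1{\beta_k}\ge\frac{(k_1/2)^2}{4\nu2^{-m}}\ge\frac34k_12^m.
\end{equation*}
Combining this with \eqref{eq:sumscales} and $J\le\omega k_1$ gives $\omega^{3/2}\ge c2^m$. Since $J\ge c\log N$, we also have $J\ge c\,\omega k_1$. Therefore $J\ge ck_12^{2m/3}\ge cN^{c/(q+1)}\log N$.\hfill\qed

\end{document}
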